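\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Solutions to $x^xy^y=z^z$]
{Finiteness of the solutions to $x^xy^y=z^z$\\ outside Ko's family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s asked whether the infinite family found by Ko in 1940 contains all solutions to $x^xy^y=z^z$ in integers greater than $1$. We prove that it contains all but finitely many of them, and we bound the others explicitly. In particular, there are at most finitely many solutions in odd integers. Finiteness was previously known for each fixed value of $xy/z^2$ other than $1/4$. The main step is an elementary proof that a large solution outside Ko's family has a very small radical. The conclusion then follows from the $abc$ inequality, of which formally verified proofs appeared in December 2026. Our bound is too large to decide whether any exception exists.
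\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Exponential Diophantine equations in which the bases vary together with the exponents often lie outside the theory of $S$-unit equations, because the primes involved are not known in advance. A classical example is
\begin{equation}\label{eq}
x^x\,y^y=z^z
\end{equation}
in integers $x,y$ and $z$ all greater than $1$ (cf.~\cite[Sec.\,D13]{Gu}, \cite[Ch.\,II]{Sie}).

Erd\H{o}s asked in the late 1930s whether \eqref{eq} has any solution. Ko \cite{Ko} proved that there is none with $\gcd(x,y)=1$. He also found the solutions
\begin{equation}\label{ko}
x=4^n d_n,\qquad y=(2^n-1)^2\,d_n,\qquad z=2^{n+1}(2^n-1)\,d_n,
\end{equation}
where $n\ge2$ is any integer and
\[
d_n=2^{\,2^{n+1}(2^n-n-1)}\,(2^n-1)^{2(2^n-1)}.
\]
The first of them is $(x,y,z)=(12^6,\,6^8,\,2^{11}3^7)$. We call a solution \emph{exceptional} if it is not of the form \eqref{ko}, even after $x$ and $y$ are interchanged. Erd\H{o}s \cite{Er} later suggested that Ko may have found all solutions.

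\begin{prob}[Erd\H{o}s]\label{prob-erdos}
Does equation \eqref{eq} have an exceptional solution?
\end{prob}

The numbers in \eqref{ko} are even, so any solution in odd integers would be exceptional. Whether such a solution exists is also an old question (cf.~\cite[Ch.\,II]{Sie}).

Dem'janenko \cite{De} proved Schinzel's conjecture that $x,y$ and $z$ always have the same prime factors. The results closest to ours concern the ratio $xy/z^2$, which equals $1/4$ on Ko's family. Part (i) below is due to Mills \cite{Mi}, and part (ii) to Uchiyama \cite{Uc}.

\begin{prop}\label{prop-known}
The following hold.
\begin{itemize}
\item[\rm (i)] Every exceptional solution satisfies $xy/z^2<1/4$.
\item[\rm (ii)] For each fixed rational number $Q<1/4$, there are only finitely many solutions with $xy/z^2=Q$.
\end{itemize}
\end{prop}

Our main result needs no restriction on this ratio.

\begin{thm}\label{th-main}
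Equation \eqref{eq} has at most finitely many exceptional solutions. Each of them satisfies
\[
z<2^{2^{2^{2^{103}}}}.
\]
\end{thm}

Thus only finitely many values of $Q$ can occur in Proposition \ref{prop-known}\,(ii), there is no second infinite family, and there are at most finitely many odd solutions. This settles Problem \ref{prob-erdos} up to a finite, explicitly bounded set. We do not prove that this set is empty, and the bound is far beyond the range of computation.

The only deep result used is the $abc$ inequality over the integers, which we quote as Proposition \ref{prop-abc}. It cannot be applied to \eqref{eq} as it stands, since the equation is purely multiplicative. The link is the next theorem, whose proof is elementary and does not use the $abc$ inequality. Throughout, $\lg$ is the logarithm to base $2$, $\nu_p$ is the $p$-adic valuation, and $\rad(n)$ is the product of the distinct primes dividing $n$.

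\begin{thm}\label{th-rad}
Let $M\ge2$ be an integer. Let $(x,y,z)$ be an exceptional solution to equation \eqref{eq}, and put $c=z/\gcd(x,y,z)$. If $\lg\lg c\ge 8M^4$, then
\[
\rad(xyz)\le c^{4/M}.
\]
\end{thm}

The proof of Theorem \ref{th-main} has three steps. Divide $x,y,z$ by their greatest common divisor to obtain $a,b,c$. First, we compare the equation at a prime dividing $a$ with the equation at a prime dividing $b$. This shows that $\Delta=a+b-c$ divides a small nonzero integer formed from the exponents, so that $\Delta<(\lg c)^2$. Second, we apply the $abc$ inequality to
\[
\Delta+(c-a)=b,
\]
and find that $\rad(c)$ exceeds a fixed power of $c$. Third, a radical of this size forces $a/c$ to be close to a fraction $j/(i+j)$ with bounded denominator. A comparison of denominators turns this approximation into the exact relation
\begin{equation}\label{curve}
(i+j)^{i+j}\,a^j\,b^i=j^j\,i^i\,c^{\,i+j}.
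\end{equation}
This relation can be parametrized. For large $c$ it is compatible with a small $\Delta$ only when $i=j=1$, and that case gives Ko's family.

The paper is arranged as follows. Section \ref{sec-2} contains the elementary reduction and the first step. Section \ref{sec-3} carries out the second step and deduces Theorem \ref{th-main} from Theorem \ref{th-rad}. The latter is proved in Section \ref{sec-4}. In Section \ref{sec-5} we count solutions, with and without the $abc$ inequality, and in the last section we describe what remains open.

\section{Works of Ko and Mills}\label{sec-2}

The reduction below goes back to Ko \cite{Ko}, and Lemma \ref{lem-mills} is a theorem of Mills \cite{Mi}. The two lemmas between them follow the classical treatment of the equation (cf.~\cite{Mi,De,Uc}), and we claim no novelty for them. We give all the proofs.

Let $(x,y,z)$ be any solution to \eqref{eq}. Put
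\begin{gather*}
d=\gcd(x,y,z),\qquad (x,y,z)=(da,db,dc),\\
\Delta=a+b-c,\qquad L=\lg c.
\end{gather*}

\begin{lem}\label{lem-basic}
We have $\max\{a,b\}<c<a+b$ and
\begin{equation}\label{reduced}
d^{\Delta}a^a\,b^b=c^c.
\end{equation}
The integers $a$ and $b$ are coprime and greater than $1$.
\end{lem}

\begin{proof}
The inequalities follow from
\[
\max\{x^x,y^y\}<x^xy^y<(x+y)^{x+y}.
\]
They give $a>c-b\ge1$, and likewise $b>1$. Taking $d$-th roots in \eqref{eq} gives \eqref{reduced}. Since $\Delta>0$, every prime factor of $ab$ divides $c$. Hence $\gcd(a,b,c)=1$ implies $\gcd(a,b)=1$.
\end{proof}

By \eqref{reduced}, the triple $(a,b,c)$ determines the solution. As $a\ne b$, we assume from now on that $a>b$. Put
\[
\theta=\frac ac,\qquad \varphi=\frac bc.
\]
Then
\begin{equation}\label{theta}
\frac12<\theta<1,\qquad 0<\varphi<1,\qquad \theta+\varphi=1+\frac{\Delta}{c}.
\end{equation}
For each prime $p$, define
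\begin{equation}\label{fp}
f_p=\nu_p(c)-\theta\,\nu_p(a)-\varphi\,\nu_p(b).
\end{equation}
Finally, put $c_1=\gcd(a,c)$ and $c_2=\gcd(b,c)$.

\begin{lem}\label{lem-f}
The following hold.
\begin{itemize}
\item[\rm (i)] $z<2^c$.
\item[\rm (ii)] $f_p\ge0$ for every prime $p$, and $\sum_p f_p\lg p<1$.
\item[\rm (iii)] $\rad(xyz)=\rad(ab)=\rad(c)$, and $\nu_p(c)\le\nu_p(ab)$ for every $p$.
\item[\rm (iv)] $c=c_1c_2$, $\ c_1>(c/2)^{1/2}$ and $c_2<2b^{\varphi}$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{reduced}, we have $z^\Delta=(dc)^\Delta=\theta^{-a}\varphi^{-b}$. Thus
\begin{equation}\label{entropy}
\frac{\Delta}{c}\,\lg z=-\theta\lg\theta-\varphi\lg\varphi.
\end{equation}
By concavity, the right-hand side is at most $\sigma\lg(2/\sigma)$, where $\sigma=\theta+\varphi>1$. This function of $\sigma$ equals $1$ at $\sigma=1$ and is strictly decreasing for $\sigma\ge1$. Hence $(\Delta/c)\lg z<1$, which gives (i).

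Taking valuations in \eqref{reduced} gives $f_p=\Delta\,\nu_p(d)/c\ge0$. Therefore
\[
\sum_p f_p\lg p=\frac{\Delta}{c}\,\lg d\le\frac{\Delta}{c}\,\lg z<1.
\]
This is (ii), and it shows that $f_p<1$ for every $p$.

If $p\nmid ab$, then $\nu_p(c)=f_p<1$, so $p\nmid c$. If $p\mid ab$, then \eqref{fp} gives $0<\nu_p(c)<\nu_p(ab)+1$. Every prime factor of $d$ divides $c$, by \eqref{reduced}. This proves (iii).

By (iii) and $\gcd(a,b)=1$, we have $c=c_1c_2$, with
\[
c_1=a^\theta\prod_{p\mid a}p^{f_p},\qquad c_2=b^\varphi\prod_{p\mid b}p^{f_p}.
\]
Both products lie in $[1,2)$ by (ii). Since $\theta>1/2$ and $a>c/2$, we obtain (iv).
\end{proof}

\begin{lem}\label{lem-Delta}
We have $\gcd(\Delta,abc)=1$ and $\Delta<L^2$.
\end{lem}

\begin{proof}
A prime factor of $abc$ divides $c$ and exactly one of $a$ and $b$. Hence it does not divide $\Delta$.

Choose primes $p\mid a$ and $q\mid b$, and put
\[
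\alpha=\nu_p(a),\quad \gamma=\nu_p(c),\quad \beta=\nu_q(b),\quad \delta=\nu_q(c).
\]
Taking valuations in \eqref{reduced} at $p$ and at $q$ gives
\[
c\gamma\equiv a\alpha \pmod{\Delta},\qquad c\delta\equiv b\beta\pmod{\Delta}.
\]
Put $D=\gamma\beta+\delta\alpha-\alpha\beta$. Then
\[
cD\equiv\alpha\beta\,(a+b-c)\equiv0\pmod\Delta,
\]
so $\Delta\mid D$. By Lemma \ref{lem-f}, we have $\theta\alpha\le\gamma\le\alpha$ and $\varphi\beta\le\delta\le\beta$. It follows that
\[
0<(\theta+\varphi-1)\,\alpha\beta\le D\le\alpha\beta.
\]
Thus $\Delta\le\alpha\beta\le(\lg a)(\lg b)<L^2$.
\end{proof}

\begin{lem}\label{lem-mills}
If $4ab=c^2$, then $(x,y,z)$ is given by \eqref{ko} for some $n\ge2$.
\end{lem}

\begin{proof}
Since $a$ and $b$ are coprime, there are coprime integers $m>l>1$ with
\[
a=m^2,\quad b=l^2,\quad c=2ml,\quad \Delta=(m-l)^2.
\]
An odd prime $p\mid m$ would have $f_p=(1-2\theta)\,\nu_p(m)<0$. Hence $m=2^n$ with $n\ge2$, and $l$ is odd. Taking the $2$-adic valuation in \eqref{reduced} gives
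\[
(m-l)^2\,\nu_2(d)=(n+1)c-2na=2m\bigl(l-n(m-l)\bigr).
\]
So $m-l$ divides $2ml$. It is also coprime to $2ml$, whence $m-l=1$. Now \eqref{reduced} gives
\[
d=2^{2m(l-n)}\,l^{\,c-2b}=2^{2m(l-n)}\,l^{\,2l}=d_n.\qedhere
\]
\end{proof}

\section{Reduction of Theorem \ref{th-main} to Theorem \ref{th-rad}}\label{sec-3}

We use the $abc$ inequality in the following explicit form.

\begin{prop}\label{prop-abc}
Let $n\ge0$ be an integer. If $A,B$ and $C$ are coprime positive integers with $A+B=C$, then
\[
C\le 2^{2^{2^{12n+90}}}\,\rad(ABC)^{1+1/(n+1)}.
\]
\end{prop}

This is the statement proved in the Lean development of Alp\"oge, an anonymous collaborator and Claude. Another Lean development, by OpenAI, proves that for each $\varepsilon>0$ there is a constant $K_\varepsilon$ with $C\le K_\varepsilon\rad(ABC)^{1+\varepsilon}$. We take both statements from \cite[Sec.\,1.3]{Ch}, where the formal sources are identified, and we have not rechecked the formal proofs. We need only the case $n=1$, that is,
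\begin{equation}\label{abc32}
C\le K\rad(ABC)^{3/2},\qquad \lg K=2^{2^{102}}.
\end{equation}

\begin{lem}\label{lem-triple}
The positive integers $\Delta$, $c-a$ and $b$ are pairwise coprime and satisfy $\Delta+(c-a)=b$. Moreover,
\[
\rad\bigl(\Delta\,(c-a)\,b\bigr)<\sqrt2\,L^2\,b\,c^{-1/2}\rad(c).
\]
\end{lem}

\begin{proof}
The identity is the definition of $\Delta$, and coprimality follows from $\gcd(\Delta,b)=1$. Write $c-a=c_1u$. Then $u$ is a positive integer, and Lemma \ref{lem-f}\,(iv) gives
\[
u<\frac{b}{c_1}<\sqrt2\,b\,c^{-1/2}.
\]
Every prime factor of $c_1b$ divides $c$, so the radical in question is at most $\Delta\,u\rad(c)$. Now apply Lemma \ref{lem-Delta}.
\end{proof}

\begin{lem}\label{lem-large}
If $L\ge2^{2^{103}}$, then $\rad(c)>c^{1/7}$.
\end{lem}

\begin{proof}
Suppose that $\rad(c)\le c^{1/7}$. By \eqref{abc32} and Lemma \ref{lem-triple},
\[
b^{2/3}<\sqrt2\,K^{2/3}L^2\,b\,c^{1/7-1/2}.
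\]
Since $b<c$ and $\frac12-\frac17-\frac13=\frac1{42}$, it follows that
\[
\frac{L}{42}<\frac12+\frac23\lg K+2\lg L.
\]
The hypothesis says that $\lg K\le\sqrt L$. Hence the right-hand side is less than $\sqrt L$. This gives $L<42^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th-main}$, given Theorem $\ref{th-rad}$]
Suppose that an exceptional solution has $L\ge2^{2^{103}}$. Then $\lg L\ge 8\cdot28^4$, so Theorem \ref{th-rad} with $M=28$ gives $\rad(c)\le c^{1/7}$. This contradicts Lemma \ref{lem-large}. Therefore $L<2^{2^{103}}$. The asserted bound follows from $z<2^c=2^{2^L}$, and finiteness follows since $x,y<z$.
\end{proof}

\begin{rem}\label{rem-weak}\rm
For finiteness alone, any one inequality $C\le K'\rad(ABC)^\kappa$ with constants $K'$ and $1\le\kappa<2$ is enough. Together with Lemma \ref{lem-triple} and Theorem \ref{th-rad}, it gives
\[
c^{\,1/\kappa-1/2-4/M}<\sqrt2\,(K')^{1/\kappa}L^2
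\]
for every exceptional solution with $\lg L\ge8M^4$. If $M$ is chosen so that the exponent on the left is positive, this bounds $c$. In particular, finiteness follows from either of the two formal proofs mentioned above.
\end{rem}

\section{Proof of Theorem \ref{th-rad}}\label{sec-4}

Let $M\ge2$ be an integer, and consider a solution with
\begin{equation}\label{hyp}
L\ge2^{8M^4},\qquad \rad(c)>c^{4/M}.
\end{equation}
We shall show that $4ab=c^2$. By Lemmas \ref{lem-f}\,(iii) and \ref{lem-mills}, this proves the theorem. Put
\[
\eta=\frac{2M^3}{L}.
\]
Then $\eta<1/2$. Lemma \ref{lem-Delta} gives
\begin{equation}\label{Dsmall}
0<\frac{\Delta}{c}<\frac{L^2}{2^L}<\frac1L<\frac\eta2.
\end{equation}

\begin{lem}\label{lem-approx}
There are coprime integers $i\ge0$ and $j\ge1$ such that $k=i+j$ is at most $M$ and
\[
\Bigl|\theta-\frac jk\Bigr|<\eta,\qquad \Bigl|\varphi-\frac ik\Bigr|<\eta.
\]
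\end{lem}

\begin{proof}
The product of the primes $p$ with $\nu_p(ab)>M$ is at most $(ab)^{1/M}<c^{2/M}$. By \eqref{hyp}, the product of the remaining prime factors of $c$ exceeds $c^{2/M}$.

Sort these remaining primes into classes according to the triple $(\nu_p(a),\nu_p(b),\nu_p(c))$. Exactly one of the first two entries is nonzero, and $1\le\nu_p(c)\le\nu_p(ab)\le M$. So there are at most $M(M+1)\le2M^2$ classes, and the primes in some class have product greater than $c^{1/M^3}$. On this class $f_p$ takes a single value $f$. Lemma \ref{lem-f}\,(ii) gives $0\le fL/M^3<1$, that is,
\[
0\le f<\eta/2.
\]

Take a prime $p$ in this class. If $p\mid a$, write $\nu_p(c)/\nu_p(a)=j/k$ in lowest terms and put $i=k-j$. By \eqref{fp} and \eqref{theta},
\[
0\le\frac jk-\theta=\frac{f}{\nu_p(a)}<\frac\eta2,\qquad
\varphi-\frac ik=\Bigl(\frac jk-\theta\Bigr)+\frac\Delta c.
\]
Both asserted inequalities now follow from \eqref{Dsmall}. If $p\mid b$, write $\nu_p(c)/\nu_p(b)=i/k$ in lowest terms, put $j=k-i$, and argue in the same way.

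In either case $i$ and $j$ are coprime and nonnegative, and $k\le M$. Finally, $j\ne0$ because $\theta>1/2>\eta$.
\end{proof}

We fix such $i,j$ and $k$.

\begin{lem}\label{lem-i}
We have $i\ge1$.
\end{lem}

\begin{proof}
Suppose that $i=0$. Then $\varphi<\eta$ and $1-\theta<\eta$. By Lemma \ref{lem-f}\,(iv),
\[
c_2<2b^\varphi<2c^\eta=2^{1+2M^3}.
\]
Since $c-a$ is a positive multiple of $c_1$, we also have
\[
\eta>1-\theta\ge\frac{c_1}{c}=\frac1{c_2}.
\]
Hence $L=2M^3/\eta<4M^3\,2^{2M^3}<2^{8M^4}$, contrary to \eqref{hyp}.
\end{proof}

The rational numbers $\theta$ and $\varphi$ may have very large denominators. The point of the next proof is that almost everything cancels in $\theta^j\varphi^i$.

\begin{lem}\label{lem-exact}
Relation \eqref{curve} holds. That is,
\[
\theta^j\varphi^i=\Bigl(\frac jk\Bigr)^{j}\Bigl(\frac ik\Bigr)^{i}.
\]
\end{lem}

\begin{proof}
Call the two sides $N$ and $N_0$. Since $N=a^jb^i/c^k$, definition \eqref{fp} gives
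\[
\nu_p(N)=(j-k\theta)\,\nu_p(a)+(i-k\varphi)\,\nu_p(b)-kf_p
\]
for every prime $p$. By Lemmas \ref{lem-approx} and \ref{lem-f}\,(ii),
\[
\sum_p|\nu_p(N)|\lg p\le k\eta\lg(ab)+k\le M(4M^3+1)\le5M^4.
\]
So the denominator of $N$ is at most $2^{5M^4}$. That of $N_0$ is at most $M^M\le2^{M^4}$. If $N\ne N_0$, it follows that
\[
|N-N_0|\ge2^{-6M^4}.
\]

On the other hand, each of $N$ and $N_0$ is a product of $k$ numbers in $[0,1]$, and corresponding factors differ by less than $\eta$. Hence, by \eqref{hyp},
\[
|N-N_0|\le k\eta\le 2M^4\,2^{-8M^4}<2^{-6M^4}.
\]
Therefore $N=N_0$.
\end{proof}

\begin{lem}\label{lem-k}
If $k\ge3$, then $c\le k^7\Delta^3$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-exact}, we have $(k\theta/j)^j(k\varphi/i)^i=1$. Since $\gcd(i,j)=1$, unique factorization gives a positive rational number $t$ with
\[
k\theta/j=t^{\,i},\qquad k\varphi/i=t^{-j}.
\]
Write $t=m/l$ with coprime positive integers $m$ and $l$. Then
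\[
(a:b:c)=(\theta:\varphi:1)=(jm^k:il^k:km^jl^i).
\]
As $\gcd(a,b,c)=1$, there is a positive integer $g$ such that
\begin{equation}\label{param}
ga=jm^k,\qquad gb=il^k,\qquad gc=km^jl^i.
\end{equation}
This $g$ divides both $ijm^k$ and $ijl^k$. So it divides $ij$, and $g\le k^2$.

We have the polynomial identity
\[
jT^k-kT^j+i=(T-1)^2\sum_{r=0}^{k-2}e_rT^r,\qquad
e_r=\begin{cases} i(r+1)&\text{if $r<j$},\\ j(k-1-r)&\text{if $r\ge j$}.\end{cases}
\]
To check it, multiply the left-hand side by $(1-T)^{-2}=\sum_{r\ge0}(r+1)T^r$. All of $e_0,\dots,e_{k-2}$ are positive integers. By \eqref{param},
\[
g\Delta=jm^k-km^jl^i+il^k=(m-l)^2\sum_{r=0}^{k-2}e_r\,m^r\,l^{\,k-2-r}.
\]
Here $m\ne l$, since $\Delta>0$. Putting $w=\max\{m,l\}$, we obtain
\[
w^{k-2}\le g\Delta\le k^2\Delta.
\]
For $k\ge3$ we have $k\le3(k-2)$. Hence \eqref{param} gives
\[
c\le kw^k\le k\,(k^2\Delta)^3=k^7\Delta^3.\qedhere
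\]
\end{proof}

If $k\ge3$, then Lemmas \ref{lem-k} and \ref{lem-Delta}, together with \eqref{hyp}, give
\[
2^L=c<M^7L^6<L^7.
\]
This is impossible, as $L\ge2^{128}$. Hence $k=2$ and $i=j=1$. Lemma \ref{lem-exact} then reads $\theta\varphi=1/4$, that is, $4ab=c^2$. This proves Theorem \ref{th-rad}, and with it Theorem \ref{th-main}.

\section{Counting solutions}\label{sec-5}

Let $\mathcal N(Z)$ be the number of solutions to \eqref{eq} with $x>y$ and $z\le Z$. Theorem \ref{th-main} determines this function up to a bounded error.

\begin{prop}\label{prop-count}
As $Z\to\infty$,
\[
\mathcal N(Z)=\tfrac12\lg\lg Z+O(1).
\]
\end{prop}

\begin{proof}
For the solution \eqref{ko} we have $\Delta=1$ and $c=2^{n+1}(2^n-1)$, and both $\theta$ and $\varphi$ tend to $1/2$ as $n\to\infty$. By \eqref{entropy}, it follows that $\lg\lg z=2n+O(1)$. So Ko's family contributes $\frac12\lg\lg Z+O(1)$. The exceptional solutions contribute $O(1)$, by Theorem \ref{th-main}.
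\end{proof}

Theorem \ref{th-rad} alone gives a weaker estimate, which is independent of the $abc$ inequality.

\begin{prop}\label{prop-free}
For every $\varepsilon>0$, we have $\mathcal N(Z)\ll_\varepsilon(\lg Z)^{\varepsilon}$ as $Z\to\infty$.
\end{prop}

\begin{proof}
Ko's family was counted above, so we consider only exceptional solutions. We have $-\theta\lg\theta\ge\theta(1-\theta)$. Hence \eqref{entropy} and Lemmas \ref{lem-f}\,(iv) and \ref{lem-Delta} give
\[
\lg z>\frac{c-a}{2\Delta}\ge\frac{c_1}{2\Delta}>\frac{(c/2)^{1/2}}{2L^2}.
\]
Thus $z\le Z$ implies $a,b,c\le X$, where $X$ is an absolute constant times $(\lg Z)^3$.

Put $\rho=\varepsilon/18$, and apply Theorem \ref{th-rad} with a fixed $M\ge\max\{2,4/\rho\}$. Apart from $O_\varepsilon(1)$ solutions, each of $a,b,c$ has radical at most $X^\rho$. The number of positive integers $n\le X$ with $\rad(n)\le X^\rho$ is at most
\[
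X^{2\rho}\sum_{n\ge1}\frac1{n^\rho\rad(n)}
=X^{2\rho}\prod_p\Bigl(1+\frac1{p\,(p^\rho-1)}\Bigr)\ll_\varepsilon X^{2\rho}.
\]
Since $(a,b,c)$ determines the solution, the number of exceptional solutions with $z\le Z$ is $\ll_\varepsilon X^{6\rho}\ll_\varepsilon(\lg Z)^\varepsilon$.
\end{proof}

\section{Concluding remarks}

A complete answer to Problem \ref{prob-erdos} requires a treatment of the range below the bound in Theorem \ref{th-main}. The following special case shows what is involved. Suppose that integers $r,s>1$ and positive integers $\alpha,\beta,\gamma,\delta$ satisfy
\begin{equation}\label{last}
r^\alpha+s^\beta=r^\gamma s^\delta+1,\qquad
\gamma\,r^\gamma s^\delta\ge\alpha\,r^\alpha,\qquad
\delta\,r^\gamma s^\delta\ge\beta\,s^\beta.
\end{equation}
Put $(a,b,c)=(r^\alpha,s^\beta,r^\gamma s^\delta)$. Then $d=c^c/(a^ab^b)$ is an integer, and $(da,db,dc)$ solves \eqref{eq}. Ko's family comes from $(r,s)=(2,2^n-1)$ with $(\alpha,\beta,\gamma,\delta)=(2n,2,n+1,1)$. By Theorem \ref{th-main}, all but finitely many solutions to \eqref{last} satisfy $4ab=c^2$. A proof that Ko found all solutions would in particular solve the following problem.

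\begin{prob}\rm
Show that every solution to \eqref{last} satisfies $4\,r^\alpha s^\beta=r^{2\gamma}s^{2\delta}$.
\end{prob}

\begin{thebibliography}{Sie}

\bibitem[Ch]{Ch}
G.V.~Chudnovsky,
{\it Cubic Thue equations $F(x,y)=1$: at most five solutions for large discriminant and at most eight with one exception},
preprint 2026, arXiv:2612.29186.

\bibitem[De]{De}
V.A.~Dem'janenko,
{\it On a conjecture of A. Schinzel},
Izv.\ Vyssh.\ Uchebn.\ Zaved.\ Mat.\ (1975), no.~8, 39--45 (in Russian).

\bibitem[Er]{Er}
P.~Erd\H{o}s,
{\it Some unconventional problems in number theory},
Math.\ Mag.\ {\bf 52}\,(1979), 67--70.

\bibitem[Gu]{Gu}
R.K.~Guy,
{\it Unsolved Problems in Number Theory},
3rd ed., Springer, 2004.

\bibitem[Ko]{Ko}
C.~Ko,
{\it Note on the Diophantine equation $x^xy^y=z^z$},
J.\ Chinese Math.\ Soc.\ {\bf 2}\,(1940), 205--207.

\bibitem[Mi]{Mi}
W.H.~Mills,
{\it An unsolved Diophantine equation},
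Report of the Institute in the Theory of Numbers, University of Colorado, Boulder, 1959, 258--268.

\bibitem[Sie]{Sie}
W.~Sierpi\'nski,
{\it Elementary Theory of Numbers},
2nd ed.\ (A.~Schinzel, ed.), North-Holland, 1988.

\bibitem[Uc]{Uc}
S.~Uchiyama,
{\it On the Diophantine equation $x^xy^y=z^z$},
Trudy Mat.\ Inst.\ Steklov.\ {\bf 163}\,(1984), 237--243.

\end{thebibliography}
\end{document}
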